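# A Metric on the Quantum Gravity Landscape from Domain Walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a metric on the field space of scalars with an arbitrary potential, coupled to gravity. We start from the normalized domain wall tension of Mohseni, Montero, Vafa and Valenzuela, which is not symmetric and violates the triangle inequality. When the Euclidean energy is kept as a coordinate, flat walls become the light rays of a Lorentzian geometry. Its null distance is a complete metric defined by a variational principle, and it is the largest metric that equals the normalized tension on flat walls. It depends on a reference energy $\rho$. It gives the moduli space distance as $\rho\to\infty$, the Jacobi distance when gravity decouples, and the AdS distance as $\rho\to0$. We then include fluxes and treat Freund–Rubin vacua with any number $n\ge2$ of extra dimensions, such as $AdS_5\times S^5$. The Kaluza–Klein tower decays at the rate $\sqrt{(d-1)/(d-2)}$ for $\rho=0$, whatever $n$ is. For every $\rho>0$ it decays asymptotically at the decompactification rate $\sqrt{(d+n-2)/(n(d-2))}$.

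## 1 Introduction

The Distance Conjecture [2] ties the mass of a light tower of states to the geodesic distance in moduli space. Its AdS version [3] does the same with $|\log|\Lambda||$. Most of the landscape is not a moduli space, so one would like a single distance that contains both notions and is defined for any scalar potential.

Mohseni, Montero, Vafa and Valenzuela [1] proposed to use the tension of a domain wall, normalized by the local Euclidean energy. Without gravity this gives the Jacobi metric. With gravity it reproduces the AdS distance for BPS walls, but two problems remain, both stated in [1]. First, the result is only a cost function. It is not symmetric, it violates the triangle inequality, and it has no known action principle. Second, fluxes are not included. The tower exponent found there is that of one extra dimension, and vacua such as $AdS_5\times S^5$ were left open.

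Several other proposals exist. The distance of [4] is defined between points on an attractor trajectory, and [5] discusses whether a cost should replace the distance altogether. The optimal transport approach of [6] includes gravity. Its distances then live on the full configuration space, and need further modification to become distances in scalar field space. Families of flux vacua have been measured using domain walls [7], the off-shell action [8] and brane position scalars [9]. To our knowledge, none of these gives a metric on field space for a general potential with gravity that has the moduli space, Jacobi and AdS distances as limits.

In this note we construct such a metric and solve both problems. The cost of [1] fails to be a metric because it forgets the energy with which a wall arrives. If that energy is kept as a coordinate, flat walls are null geodesics and the cost is their elapsed time. One can then use the null distance of Sormani and Vega [10], studied further in [11]. That mathematical construction is theirs. What is new here is the Lorentzian geometry to which we apply it, and the consequences for the landscape. A related geodesic picture of cosmology, with the scale factor as extra coordinate, appears in [12]. The energy was used as a variable for vacuum decay in [13].

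Section 2 defines the metric and derives its properties and limits. Section 3 adds fluxes. Section 4 treats examples, including Freund–Rubin vacua, and section 5 discusses what remains open. Two derivations are given in the appendices.

## 2 Proposal for a metric including gravitational effects

### 2.1 Domain walls as light rays

Take the Lagrangian $R/2\kappa-\frac12g_{ij}\partial\phi^i\partial\phi^j-V$ in $d\ge3$ dimensions. The field space $(M,g)$ is smooth, connected and complete, with geodesic distance $\delta_g$. The potential is any smooth function.

Consider walls $ds^2=d\tau^2+a^2d\Sigma_k^2$ with flat ($k=0$) or spherical ($k=1$) slices. Define $H=\dot a/a$ and

$$E=\tfrac12|\dot\phi|^2-V,\qquad \beta=\sqrt{\kappa\,\frac{d-1}{d-2}}. \tag{2.1}$$

The Euclidean energy $E$ is called $-\Lambda$ in [1]. The equations of motion are

$$\nabla_\tau\dot\phi+(d-1)H\dot\phi=\nabla V,\qquad (d-1)^2\Big(H^2-\frac{k}{a^2}\Big)=2\beta^2E. \tag{2.2}$$

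We work with $E>0$ and set

$$w=\sqrt{2E},\qquad u=\frac{\log w}{\beta},\qquad J=\sqrt{1+\frac VE},\qquad dT=\sqrt{w^2+2V}\,|d\phi|=wJ|d\phi|. \tag{2.3}$$

On a solution, $dT=|\dot\phi|^2d\tau$ is the element of tension. The first equation in (2.2) gives $w\dot w=-(d-1)H|\dot\phi|^2$. The second shows that $H$ cannot vanish while $E>0$. Hence $u$ is monotonic along the wall, and

$$|du|=J|d\phi|\quad(k=0),\qquad\qquad |du|\ge J|d\phi|\quad(k=1). \tag{2.4}$$

The cost of a flat wall defined in [1] is

$$\Delta=\int J|d\phi|=|u_f-u_i|=\frac1{2\beta}\Big|\log\frac{E_f}{E_i}\Big|. \tag{2.5}$$

For constant $V<0$ and $E_i=-V$, it equals $\beta^{-1}\log\cosh\beta|\phi_f-\phi_i|$ [1]. One long step then costs more than two half steps. The comparison is unfair, however, because the second half step restarts at a lower energy than the one at which the first ended.

We therefore work on the space of pairs $(\phi,E)$, with the Lorentzian metric

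$$\mathcal G=-du^2+J^2g_{ij}d\phi^id\phi^j. \tag{2.6}$$

Equation (2.4) says that flat walls are null curves. Appendix A shows that, where $J>0$, they are exactly the null geodesics of $\mathcal G$. We call a path *causal* if $u$ is monotonic and $|du|\ge J|d\phi|$ along it.

### 2.2 Definition of the metric

Fix a reference energy $\rho\ge0$. We keep the configurations in which both the energy $E$ and the kinetic term $E+V$ are at least $\rho$:

$$X_\rho=\{(\phi,E):\ E>0,\ E\ge\rho+V_-(\phi)\},\qquad V_-=\max(-V,0). \tag{2.7}$$

We call the locus $E=\rho+V_-$ the *floor*, and write $\hat\phi$ for the point of the floor above $\phi$. To a Lipschitz path in $X_\rho$ we assign the length

$$L=\int\max\big(|du|,\,J|d\phi|\big)=\frac1\beta\int\frac{\max(|dw|,\ \beta\,dT)}{w}. \tag{2.8}$$

Our proposal is

$$\mathcal D_\rho(p,q)=\inf_{\text{paths }p\to q}L,\qquad\qquad \delta_\rho(\phi_1,\phi_2)=\mathcal D_\rho(\hat\phi_1,\hat\phi_2). \tag{2.9}$$

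For $\rho>0$, the function $\delta_\rho$ is defined on all of $M$. For $\rho=0$ it is defined between points with $V<0$.

### 2.3 Properties of the metric

Both functions in (2.9) are finite and symmetric, and they obey the triangle inequality, since paths can be reversed and concatenated. They are also continuous. Indeed, two nearby points are joined by a short path on which $\phi$ and the height above the floor are interpolated linearly. The main properties are the following.

- **Property 1.** For $\rho\ge0$ one has $\mathcal D_\rho(p,q)\ge|u_p-u_q|$, with equality if a causal path in $X_\rho$ joins $p$ and $q$. In particular, every flat wall in $X_\rho$ minimizes $L$, and the distance between its endpoints is its cost $\Delta$.
- **Property 2.** For $\rho>0$, $\mathcal D_\rho$ and $\delta_\rho$ are complete metrics on $X_\rho$ and $M$, and they induce the usual topologies.
- **Property 3.** For $\rho>0$, $\mathcal D_\rho(p,q)$ is the infimum of the total cost $\sum\Delta$ over finite chains of flat walls in $X_\rho$ from $p$ to $q$. Consequently, it is the largest metric on $X_\rho$ that agrees with $\Delta$ on flat walls.

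In a chain, each segment solves (2.2), and $\phi$ and $E$ are continuous at the junctions. Property 3 shows that the maximum in (2.8) is not an extra choice: it is what the cost of [1] generates. It also identifies $\mathcal D_\rho$ with the null distance [10] of the time function $u$.

Property 1 holds because $L\ge\int|du|\ge|u_p-u_q|$, and both inequalities are equalities on a causal path.

For Property 2, parametrize a path by $s=\int\max(|dw|,\beta\,dT)$, with total range $S$. Then

$$w(s)\le\min(w_p+s,\ w_q+S-s).$$

Inserting this in $L=\beta^{-1}\int ds/w$ gives

$$L\ \ge\ \frac1\beta\log\frac{(w_p+w_q+S)^2}{4w_pw_q}. \tag{2.10}$$

In $X_\rho$ we have $dT\ge\sqrt{2\rho}\,|d\phi|$. Every path therefore satisfies

$$S\ \ge\ \max\Big(|w_p-w_q|,\ \beta\sqrt{2\rho}\;\delta_g(\phi_p,\phi_q)\Big). \tag{2.11}$$

Together these give $\mathcal D_\rho(p,q)>0$ for $p\ne q$. With Property 1, they also show that $\mathcal D_\rho(p,q)\to0$ forces $q\to p$, so the topology is the usual one.

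Now suppose $\mathcal D_\rho(p,q)\le R$. Property 1 gives $w_q\le w_pe^{\beta R}$. Then (2.10) and (2.11) give $\beta\sqrt{2\rho}\,\delta_g\le2w_pe^{\beta R}$. Since $g$ is complete, closed balls are compact, and so $\mathcal D_\rho$ is complete. The floor is a closed subset homeomorphic to $M$, so the same holds for $\delta_\rho$.

The chain formula in Property 3 is derived in appendix B. Maximality follows from it: by the triangle inequality, any metric that agrees with $\Delta$ on walls is bounded by the cost of every chain.

### 2.4 Recovering the moduli space, Jacobi and AdS distances

**Moduli space distance.** Write $\delta_g=\delta_g(\phi_1,\phi_2)$. Let $U$ and $U_-$ be the maxima of $|V|$ and $V_-$ on the closed geodesic ball of radius $\delta_g$ around $\phi_1$. Then

$$\sqrt{\frac{\rho}{\rho+U_-}}\;\delta_g\ \le\ \delta_\rho\ \le\ \sqrt{1+\frac{U}{\rho+U}}\;\delta_g+\frac1\beta\log\Big(1+\frac U\rho\Big). \tag{2.12}$$

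For the lower bound, note that $J^2\ge\rho/(\rho+V_-)$ on $X_\rho$, and that every path covers a $g$-length of at least $\delta_g$ inside the ball. For the upper bound, raise $E$ to $\rho+U$, follow a shortest geodesic at that energy, and return to the floor.

It follows that $\delta_\rho\to\delta_g$ as $\rho\to\infty$. If $V=0$, then $\delta_\rho=\delta_g$ for every $\rho>0$.

**Jacobi distance.** Let $\rho>0$, take a finite $E_0\ge\rho+\sup V_-$, and send $\kappa\to0$ at fixed $g$ and $V$. Then

$$\mathcal D_\rho\big((\phi_1,E_0),(\phi_2,E_0)\big)\ \longrightarrow\ \inf\int_{\phi_1}^{\phi_2}\sqrt{1+V/E_0}\;|d\phi|. \tag{2.13}$$

Paths at constant energy show that the left side never exceeds the right side. Conversely, on a path of length at most $L_0$ we have $|E-E_0|\le\eta$, where $\eta=E_0(e^{2\beta L_0}-1)\to0$. Using $E_0+V\ge\rho$, we find

$$J^2\ \ge\ \frac{1-\eta/\rho}{1+\eta/E_0}\,\Big(1+\frac V{E_0}\Big),$$

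which proves (2.13). In particular, for $V\ge0$ the metric $\delta_\rho$ tends to the non-gravitational distance of [1] at Euclidean energy $\rho$.

**AdS distance.** Let $V_1=V(\phi_1)$ and $V_2=V(\phi_2)$ be negative. Then

$$\lim_{\rho\to0}\delta_\rho(\phi_1,\phi_2)=\delta_0(\phi_1,\phi_2)\ \ge\ \frac1{2\beta}\Big|\log\frac{V_2}{V_1}\Big|. \tag{2.14}$$

To see the limit, note that the shift $E\to E+\rho$ maps a path in $X_0$ to a path in $X_\rho$, and preserves the floor. The length of the shifted path converges as $\rho\to0$, so $\limsup\delta_\rho\le\delta_0$. In the other direction, $X_\rho\subset X_0$ gives

$$\delta_0\le\delta_\rho+\frac1{2\beta}\sum_{i=1,2}\log\Big(1+\frac\rho{|V_i|}\Big).$$

The inequality in (2.14) is Property 1. It is an equality whenever a causal path joins the two points. By continuity, it is enough that the path approach them asymptotically. This covers three cases.

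- *Flat walls between vacua with $E>0$ throughout.* This includes the BPS walls of [1]. For $d=4$ and $\kappa=1$ we recover $|\log(V_2/V_1)|/\sqrt6$.
- *Paths along which $V$ is monotonic.* On the floor of $X_0$ we have $J=0$, so these paths are causal.
- *Coleman–De Luccia bounces [14] of an AdS false vacuum $\phi_1$*, with $\phi_2$ the field value at the centre. Far from the centre, $H>0$ and $E\to-V_1>0$. Moving inwards, $E$ grows as long as $H>0$, and $E>0$ prevents $H$ from vanishing. The bounce is therefore causal by (2.4). It ends on the floor because $\dot\phi=0$ at the centre.

Causal paths with the same orientation can be concatenated. Thus the AdS distance also holds between a false and a true vacuum, provided $V$ descends monotonically along some path from the centre of the bounce to the true vacuum.

### 2.5 Why a reference energy is needed

Unlike $\delta_\rho$, the limit $\delta_0$ can vanish between distinct points, for example along a moduli space of AdS vacua. This cannot be avoided.

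Recall that a function $W>0$ with

$$2V=\beta^{-2}|\nabla W|^2-W^2 \tag{2.15}$$

generates flat walls through $\dot\phi=-\nabla W/\beta$ and $(d-1)H=\beta W$, with $w=W$ [15]. In Planck units, take $W=1+\eta\cos\phi$ with $0<\eta<1$. The critical points $\phi=0$ and $\phi=\pi$ are joined by such a wall, and their AdS distance is $\beta^{-1}\log\frac{1+\eta}{1-\eta}$. As $\eta\to0$ this distance vanishes, while $V$ tends to a constant together with all its derivatives.

So no distance that depends continuously on $V$ can both equal the AdS distance on flat walls and separate the points of an AdS moduli space. Both behaviours can only appear as different regimes of a family of distances.

## 3 Generalization including fluxes

After compactification, $p$-form fluxes appear as discrete labels $N$ of the potential $V_N(\phi)$. They jump across membranes of tension $\sigma(\phi)$.

At a flat membrane, the Israel condition makes $H$ jump by $-\kappa\sigma/(d-2)$. If $H$ keeps its sign, (2.2) turns this into $|w_+-w_-|=\beta\sigma$. This is the integrated form of the null condition $|dw|=\beta\,dT$, so the second expression in (2.8) applies unchanged.

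We take one copy of $X_\rho$ for each $N$, which we call a *sheet*. A path may pass between two sheets through a membrane, at any fixed value of $\phi$. We treat the membrane as a thin barrier: it is a segment $t\in[0,1]$ with $dT=\sigma(\phi)|dt|$, on which $E$ may vary subject to $E\ge\rho$ and $E>0$. The distances are again defined by (2.8) and (2.9).

We assume that membranes connect all the sheets. We also assume that the tensions of the membranes leaving each sheet are bounded below by a positive continuous function of $\phi$.

The derivations of Property 1 and of (2.10), (2.11) and (2.14) are unchanged. For $\rho>0$ the result is still a metric. Indeed, a path that changes sheet either moves a unit distance in $M$, or crosses a membrane within a unit ball. In both cases its total tension is bounded away from zero, and (2.10) gives a positive lower bound on its length.

## 4 Examples

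### 4.1 Constant and exponential potentials

For constant $V\le0$, a geodesic on the floor attains the lower bound in (2.12). Hence

$$\delta_\rho=\sqrt{\frac{\rho}{\rho+|V|}}\;\delta_g.$$

An AdS moduli space keeps its geometry up to an overall factor.

For $V=-V_0e^{c\phi}$ with $c,V_0>0$, the potential is monotonic, so $\delta_0=c\,|\phi_1-\phi_2|/2\beta$. This is the attractor result of [1], now without the restriction $c<2\beta$.

For $V=+V_0e^{c\phi}$, the Jacobi distance grows exponentially with $\phi$. A tower that is exponentially light in $\phi$ would then fall only as a power of the distance. Gravity removes this problem. By (2.12), if $V$ is bounded below and grows at most exponentially, then $\delta_\rho$ measured from a base point lies between two linear functions of $\delta_g$. For all such potentials, exponential decay in $\delta_\rho$ is equivalent to exponential decay in $\delta_g$.

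### 4.2 Discrete landscapes and holographic interfaces

Consider vacua with energies $V_i\le0$ and no scalars, joined by membranes. Write $w_i=\sqrt{-2V_i}$ and $\tilde w_i=\sqrt{w_i^2+2\rho}$. Assume that every membrane obeys the stability bound $\beta\sigma_{ij}\ge|w_i-w_j|$. Let $\sigma$ be the infimum of the total tension over chains of membranes from vacuum 1 to vacuum 2. Then

$$\delta_\rho(1,2)=\frac1\beta\log\frac{(\tilde w_1+\tilde w_2+\beta\sigma)^2}{4\tilde w_1\tilde w_2}. \tag{4.1}$$

The lower bound is (2.10) with $S\ge\beta\sigma$. For the upper bound, take a chain of total tension $\sigma'$. Let $T$ be the tension accumulated along it, and choose

$$w=\min\big(\tilde w_1+\beta T,\ \tilde w_2+\beta(\sigma'-T)\big).$$

Since $|\tilde w_i-\tilde w_j|\le|w_i-w_j|\le\beta\sigma_{ij}$, this path has the right endpoints and stays above the floor at every intermediate vacuum. It saturates (2.10), and letting $\sigma'\to\sigma$ proves (4.1).

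For $d=3$ the formula has a meaning in the dual CFT. Take two vacua with radii $\ell_i$, so that $1/\ell_i=\sqrt{\kappa/2}\,w_i$. Join them by one membrane with $|\ell_1^{-1}-\ell_2^{-1}|\le\kappa\sigma\le\ell_1^{-1}+\ell_2^{-1}$. The energy transmission coefficients of the dual interface were computed in [16]:

$$\mathcal T_i=\frac{2}{\ell_i}\,\Big(\frac1{\ell_1}+\frac1{\ell_2}+\kappa\sigma\Big)^{-1}.$$

Comparing with (4.1) at $\rho=0$, we find

$$e^{-\beta\delta_0}=\mathcal T_1\mathcal T_2. \tag{4.2}$$

The distance thus measures how opaque the interface is. Distances based on the interface entropy, by contrast, violate the triangle inequality in general [17].

### 4.3 Freund–Rubin vacua

Set $\kappa=1$. Compactify $d+n$ dimensional gravity on a positively curved Einstein space of dimension $n\ge2$ and radius $R$, with $N$ units of $n$-form flux. We keep the canonically normalized radion $\phi$. The same reduced theory describes $AdS_5\times S^5$ [18].

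In $d$-dimensional Planck units, the Kaluza–Klein mass scales as $R^{-(d+n-2)/(d-2)}\propto e^{-\lambda\phi}$, and the curvature energy as minus its square. The membrane tension scales as $R^{-n(d-1)/(d-2)}\propto e^{-\mu\phi}$, and the flux energy as $N^2$ times its square. Here

$$\lambda=\sqrt{\frac{d+n-2}{n(d-2)}},\qquad \mu=\frac{\beta^2}{\lambda},\qquad \epsilon\equiv1-\frac{\lambda^2}{\beta^2}=\frac{(n-1)(d-2)}{n(d-1)}\in\big[\tfrac14,1\big).$$

Write $m=Ae^{-\lambda\phi}$ and $z=Be^{-\mu\phi}$. For suitable constants $A,B>0$,

$$2V_N=-\epsilon m^2+\frac{\epsilon}{1-\epsilon}N^2z^2. \tag{4.3}$$

Because $\lambda\mu=\beta^2$, this has the form (2.15) with $W_N=m-Nz$. For $N\ge1$, the vacuum $\phi_N$ lies at $Nz=(1-\epsilon)m$, and $\phi_N$ increases with $N$. At the vacuum,

$$w_N\equiv\sqrt{-2V_N(\phi_N)}=\epsilon\,m(\phi_N)\ \propto\ N^{-\frac{d+n-2}{(n-1)(d-2)}}.$$

Thus $w_N$ is the tower mass, up to a factor independent of $N$.

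A membrane of unit charge has $\beta\sigma=\gamma z$ for a constant $\gamma$. The extremal value is $\gamma=1$, as for D3, M2 and M5 branes. We first assume $0<\gamma\le1$.

**Result.** *For all $1\le N<N'$,*

$$\delta_0(N,N')=\frac1\beta\log\frac{w_N}{w_{N'}}. \tag{4.4}$$

*For all $\rho>0$, with $r=\sqrt{2\rho}$,*

$$\Big|\,\delta_\rho(N,N')-\big[h(w_N)-h(w_{N'})\big]\Big|\le\frac2\lambda,\qquad h(x)=\begin{cases}\beta^{-1}\log(x/r),&x\ge r,\\[2pt] \lambda^{-1}\log(x/r),&x\le r.\end{cases} \tag{4.5}$$

**Derivation of (4.4).** Start at the vacuum $N'$ and cross $N'-N$ membranes at $\phi=\phi_{N'}$. Set $w=W_K(\phi_{N'})$ on each intermediate sheet $K$, and interpolate linearly inside the membranes. Then move from $\phi_{N'}$ to $\phi_N$ on the sheet $N$, with $w=W_N(\phi)$.

This path lies in $X_0$, by (2.15), and $w$ increases along it. In the membranes $\beta\,dT=\gamma\,dw$, and on the last leg $\beta\,dT=dw$. The path is therefore causal, and Property 1 gives (4.4). For $\gamma=1$ it is the flat wall produced by a spherical shell of branes [19].

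**Upper bound in (4.5).** Shift the same path by $E\to E+\rho$. Continue to write $w$ for its unshifted value. Using $\sqrt{w^2+r^2+2V}\le\sqrt{w^2+2V}+r$, the length element obeys

$$dL\le\frac{\beta^{-1}dw+r|d\phi|}{\sqrt{w^2+r^2}}.$$

The field moves only on the last leg. There $\phi\ge\phi_N$, so $w\ge\epsilon m$. The variable $x=\epsilon m$ runs from $w_{N'}$ to $w_N$, with $|d\phi|=dx/\lambda x$. Integrating both terms gives

$$\delta_\rho\le\Big[\frac1\beta\,\mathrm{arsinh}\frac xr-\frac1\lambda\,\mathrm{arsinh}\frac rx\Big]_{x=w_{N'}}^{x=w_N}.$$

For $t>0$ we have $0\le\mathrm{arsinh}\,t-\max(\log t,0)<1$. The right side therefore exceeds $h(w_N)-h(w_{N'})$ by at most $\beta^{-1}+\lambda^{-1}\le2/\lambda$.

**Lower bound in (4.5).** We must exclude shortcuts through any sheet and at any energy. To do so we find a function that no path can change faster than it accumulates length. Define

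$$\psi=\min(w,m),\qquad \Phi'(\psi)=\frac{1}{\lambda\psi}\sqrt{1-\epsilon\min(1,\psi^2/r^2)}.$$

Since $\sqrt{1-\epsilon}=\lambda/\beta$, we have $\Phi'=1/\beta\psi$ for $\psi\ge r$. We claim that $|d\Phi(\psi)|\le dL$ almost everywhere on every path.

- Where $w<m$, we have $\psi=w\ge r$. Then $|d\Phi|=|du|\le dL$.
- Where $m\le w$, we have $|d\psi|/\psi=\lambda|d\phi|$, which vanishes inside membranes. On every sheet, (4.3) gives $2V\ge-\epsilon m^2$. With $w\ge\max(m,r)$, this yields $J^2\ge1-\epsilon\min(1,m^2/r^2)$. Then $|d\Phi|\le J|d\phi|\le dL$.

On the floor above the vacuum $N$,

$$\psi=\min\Big(\sqrt{w_N^2+r^2},\ w_N/\epsilon\Big)\in[w_N,\ w_N/\epsilon].$$

Using $\Phi'\le1/\lambda\psi$, we obtain

$$\delta_\rho\ \ge\ \Phi(w_N)-\Phi(w_{N'}/\epsilon)\ \ge\ \Phi(w_N)-\Phi(w_{N'})-\lambda^{-1}\log(1/\epsilon).$$

Finally, $\Phi'=h'$ for $\psi\ge r$, while $0\le h'-\Phi'\le\epsilon\psi/(\lambda r^2)$ for $\psi<r$. Replacing $\Phi$ by $h$ therefore loses at most $\epsilon/2\lambda$. Since $\log(1/\epsilon)+\epsilon/2<2$, this proves (4.5).

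**Heavier membranes.** For $\gamma>1$ the lower bounds are unchanged. In the upper bounds, the membrane crossings cost at most an extra $(\gamma-1)\beta^{-1}\log(1/\epsilon)$, because $w$ stays between $\epsilon m$ and $m$ there. The asymptotic exponents therefore do not depend on $\gamma$.

**The tower.** As $N'\to\infty$ at fixed $N$ and $\rho$, we conclude that, up to bounded factors,

$$m\sim\exp\Big(-\sqrt{\tfrac{d-1}{d-2}}\;\delta_0\Big),\qquad\qquad m\sim\exp\Big(-\sqrt{\tfrac{d+n-2}{n(d-2)}}\;\delta_\rho\Big)\quad(\rho>0). \tag{4.6}$$

By (4.5), the rate changes from the first value to the second when $|V|$ drops below $\rho$. The maximally supersymmetric cases are as follows.

| Vacuum | Rate for $\lvert V\rvert>\rho$ | Rate for $\lvert V\rvert<\rho$ |
|---|---|---|
| $AdS_4\times S^7$ | $\sqrt{3/2}$ | $\sqrt{9/14}$ |
| $AdS_5\times S^5$ | $\sqrt{4/3}$ | $\sqrt{8/15}$ |
| $AdS_7\times S^4$ | $\sqrt{6/5}$ | $\sqrt{9/20}$ |

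It was suggested in [1] that the exponent of one extra dimension might appear because only one-form flux was accessible. Equation (4.4) shows that this is not the reason, since the same exponent appears for every $n$. It is the slope $d\log w/|d\phi|=\beta$ of the light cones of $\mathcal G$ at $V=0$, and it coincides with $\lambda$ when $n=1$. The dependence on $n$ appears once the vacuum energy falls below the reference energy.

## 5 Discussion

The normalized wall tension of [1] generates a complete metric in the presence of gravity, once the energy is treated as a coordinate. The metric is the infimum of the length (2.8), and it extends to flux vacua. For Freund–Rubin vacua it determines how the tower depends on the reference energy, which was another question raised in [1].

There are three limitations. First, the metric is defined for de Sitter vacua, but we have not obtained a $\log V$ law for them. Second, the Freund–Rubin computation uses the radion truncation. Adding fields cannot change (4.4), which saturates the general bound (2.14). The estimate (4.5) survives as long as $|\nabla\log m|\le\lambda$ and $2V\ge-\epsilon m^2$ hold on the larger field space, and we have not established this for the full Kaluza–Klein spectrum. Third, our results concern the definition and computation of the distance. They do not prove that every infinite distance limit has a tower.

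It would be interesting to compute $\delta_\rho$ for scale-separated vacua, and to see whether (4.2) has a counterpart for thick walls or in higher dimensions.

## A Flat walls are null geodesics

Work in the region $E>0$, $J>0$. Up to parametrization, the null geodesics of (2.6) are the zero-energy orbits of

$$\mathcal H=\tfrac12\big(g^{ij}p_ip_j-J^2p_u^2\big),\qquad p_u\ne0.$$

Since $E=\frac12e^{2\beta u}$, Hamilton's equations are

$$\frac{d\phi}{ds}=p,\qquad \nabla_sp=\frac{p_u^2}{w^2}\nabla V,\qquad \frac{du}{ds}=-J^2p_u,\qquad \frac{dp_u}{ds}=-\beta p_u^2\frac VE.$$

Let $\varepsilon=\mathrm{sgn}\,p_u$ and $d\tau=|p_u|\,ds/w$. Then $\dot\phi=wp/|p_u|$, and $\mathcal H=0$ becomes $\frac12|\dot\phi|^2-V=E$. The last two equations give

$$\frac{d}{d\tau}\log\frac{w}{|p_u|}=-\varepsilon\beta wJ^2+\varepsilon\beta w\frac VE=-\varepsilon\beta w.$$

Therefore $\nabla_\tau\dot\phi=-\varepsilon\beta w\dot\phi+\nabla V$. With $(d-1)H=\varepsilon\beta w$, these are exactly the equations (2.2) for $k=0$.

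Conversely, a flat wall is determined by $\phi$, $\dot\phi$ and the sign of $H$ at one point. All such data with $E>0$ and $\dot\phi\neq0$ arise from a null covector in this way.

## B Chains of walls

A chain of walls has $L=\sum\Delta$, so its cost is at least $\mathcal D_\rho$. We show that chains come arbitrarily close to this value.

**Nearby points.** Let $p$ lie in a compact subset of the interior of $X_\rho$, and let $q$ be close to it. In a chart with coordinates $(\phi,u)$, write $q-p=(b\hat v,t)$, where $J(p)|\hat v|=1$ and $b\ge0$. Set $e=\max(b,|t|)$. Choose a sign $\varsigma=\pm1$ with $t=\varsigma|t|$, and follow the null geodesic $c(s)=\exp_p s(\hat v,-\varsigma)$.

In a convex normal neighbourhood, and for $|s|\le e$,

$$\exp_{c(s)}^{-1}q=\big((b-s)\hat v,\ t+\varsigma s\big)+O(e^2).$$

The squared $\mathcal G$-norm of this vector is

$$(b+|t|)(b-|t|-2s)+O(e^3).$$

Since $b+|t|\ge e$, the intermediate value theorem gives a zero at $s=\frac12(b-|t|)+O(e^2)$. For this $s$, a second null geodesic joins $c(s)$ to $q$. By appendix A both legs are flat walls, and they stay in $X_\rho$ when $e$ is small. Their total cost is

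$$\tfrac12\big|b-|t|\big|+\tfrac12(b+|t|)+O(e^2)=e+O(e^2).$$

The errors are uniform on the compact set.

**Interior paths.** The number $e$ is the norm in (2.8), evaluated at $p$ on the vector $q-p$. This norm varies continuously with $p$. On a short arc from $p$ to $q$, it follows that $e$ is at most $1+o(1)$ times the length of the arc. Subdividing an interior path finely, we obtain chains of cost at most $L+o(1)$.

**The floor.** If an endpoint lies on the floor, launch from it a wall with increasing $E$, in a direction $v$ with $dV(v)\ge0$. Then $E$ grows at first order and $V_-$ does not, so the wall enters the interior at once. At arbitrarily small cost, we may thus assume that both endpoints are interior.

Now take a nearly minimizing path, raise it by a small constant in $E$, and reconnect it to the endpoints at fixed $\phi$. The new path lies in the interior, and its length is arbitrarily close to that of the old one. The previous step applies, which proves Property 3.
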